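# Cones over convex bodies and $\ell_p$-balls: exact formulas and sharp asymptotics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $K\subset\mathbb R^n$ be a convex body with the origin in its interior. For $\sigma>0$ put
$$C_\sigma(K)=\operatorname{pos}(\{\sigma\}\times K)\subset\mathbb R\times\mathbb R^n .$$
Kabluchko and Seidel [1] computed the conic intrinsic volumes $v_k(C_\sigma(K))$ when $K$ is the cube or the regular crosspolytope. From these they obtained a Laplace transform of the non-absorption probability $\mathbb P(x\notin GK)$, where $G$ is a standard Gaussian $d\times n$ matrix. They inverted it explicitly for the crosspolytope with $d=2$.

**Previous results.**

- The simplex was treated by Kabluchko and Zaporozhets [2]. Kabluchko and Schange [3] extended the angle formulas to boxes, asymmetric crosspolytopes and orthocentric simplices. Schange [4] treated simplicial cones whose Gram matrix is a low-rank perturbation of the identity. All these cones are polyhedral.
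- Non-polyhedral formulas are known for special families, such as circular cones, symmetric cones [5] and cones associated with Ornstein–Uhlenbeck spirals [6].
- Kabluchko, Marynych and Prochno [7] computed the *Euclidean* intrinsic volumes of $\ell_p$-balls.
- For general cones, Goldstein, Nourdin and Peccati [8] proved a central limit theorem for the distribution $(v_k)$. Kabluchko [9] proved central and local limit theorems under the optimal hypothesis. These determine $v_k$ asymptotically within boundedly many standard deviations of the mean. Large deviations of angles of regular polytopes go back to Vershik and Sporyshev [10] and Donoho [11].

**New results.** To my knowledge, the following are new.

1. A formula for $v_k(C_\sigma(K))$ for **every** $K$ (Theorem 1).
2. An explicit double integral for **all weighted $\ell_p$-balls**, $1<p<\infty$ (Theorem 2). The bodies in [1] are the two unweighted endpoints of this family.
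3. The inversion of the Laplace transform for **every $K$ and every $d\le n$** (Theorem 3).
4. Asymptotics of $v_k$ for $\ell_p$-cones with **relative error $o(1)$**, for every $p\in[1,\infty]$ and every ratio $k/n\in(0,1)$ (Theorem 4). The earlier exact formulas give access only to $p=1,2,\infty$.
5. The Gaussian profile of the absorption transition for a **fixed** point, together with sharp large deviations (Theorem 5).

## 2. Statements

Let $\omega_k$ be the surface area of $S^{k-1}$. Let $\Lambda_j(K,\cdot)$ be the $j$-th support measure of $K$ [12, §4.2], normalised to have total mass equal to the Euclidean intrinsic volume $V_j(K)$. It lives on pairs $(x,e)$ consisting of a boundary point and an outer unit normal.

The variables $\xi_0,\xi_1,\dots$ are standard normal with distribution function $\Phi$, and $\xi=(\xi_1,\dots,\xi_n)$. The $\chi_j$ are chi variables. Auxiliary random variables in one formula are independent. Throughout,
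$$l=n+1-k,\qquad 1/p+1/q=1 .$$

### Exact formulas

**Theorem 1.** For $1\le k\le n$,
$$v_k(C_\sigma(K))=I_k(K,\sigma)+I_l(K^\circ,1/\sigma),$$
where
$$I_k(K,\sigma)=\frac{\sigma}{\omega_k}\int(\sigma^2+|x|^2)^{-k/2}\Big(1+\frac{\langle x,e\rangle^2}{\sigma^2}\Big)^{-(n+1-k)/2}\Lambda_{k-1}(K,d(x,e)).$$

The two remaining volumes are the solid angles $v_0=\mathbb P(\sigma\xi_0\ge h_K(\xi))$ and $v_{n+1}=\mathbb P(\xi_0\ge\sigma h_{K^\circ}(\xi))$, where $h$ is the support function.

For $1<p<\infty$, define four functions by
$$(\mathcal A,\mathcal B,\mathcal M,\mathcal N)(s,t)=\sqrt{\frac2\pi}\int_0^\infty e^{\mathrm iu-(a^2+b^2)/2}\Big(\frac a{pu},\frac b{qu},a,b\Big)du,\qquad a=su^{1/p},\ b=tu^{1/q}.$$

**Theorem 2.** Let $K=\{x:\sum_i|x_i/r_i|^p\le1\}$ with $1<p<\infty$ and $r_i>0$, and put $r_0=\sigma$. Let a subscript $j$ denote evaluation at $(r_js,t/r_j)$. Then, as polynomials in $w$,
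$$\sum_{k=1}^nv_k(C_\sigma(K))w^{k-1}=\frac1{2\pi}\operatorname{Re}\int_0^\infty\!\!\int_0^\infty\sum_{i=1}^n\big(p\overline{\mathcal A_0}\,\mathcal N_i+q\overline{\mathcal B_0}\,\mathcal M_i\big)\prod_{\substack{1\le j\le n\\ j\ne i}}(w\mathcal A_j+\mathcal B_j)\,\frac{ds\,dt}{st}.$$
The integral converges absolutely, and the real part is taken coefficientwise.

For absorption probabilities, put $H_k(u;r,s)=\mathbb P(r^2\chi_k^2+s^2\chi_l^2\le2u)$ and
$$L_k(u)=\frac1{\omega_k}\int H_k(u;|x|,\langle x,e\rangle)\,\Lambda_{k-1}(K,d(x,e)),$$
$$E_k(u)=L_k(u)+\frac1{\omega_l}\int\frac{\partial_uH_k(u;\langle y,e\rangle^{-1},|y|^{-1})}{\langle y,e\rangle^k|y|^l}\,\Lambda_{l-1}(K^\circ,d(y,e)).$$
For $x\in\mathbb R^d$ with $|x|=\sqrt{2u}$, set
$$N_d(u)=\frac{u^{d/2-1}}{\Gamma(d/2)}\,\mathbb P(x\notin GK),\qquad N_0=0 .$$
Directly from the definition, $N_1(u)=\mathbb P(h_K(\xi)<\sqrt{2u})/\sqrt{\pi u}$.

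**Theorem 3.** For $2\le d\le n$ and $u>0$,
$$N_d(u)=2E_{d-1}(u)+\int_0^uN_{d-2}(t)\,dt .$$
For the cube $[-1,1]^n$ we have $E_k=L_k+lL_k'$, where, with $T$ uniform on $[-1,1]^{k-1}$,
$$L_k(u)=\frac{2^{k-1}}{\omega_k}\binom n{k-1}\mathbb P\Big((l+|T|^2)\chi_k^2+(|\xi_1|+\dots+|\xi_l|)^2\le2u\Big).$$
For the crosspolytope $B_1^n$ we have $E_k=L_k+L_k'/k$, where, with $T$ uniform on $\operatorname{conv}(e_1,\dots,e_k)$,
$$L_k(u)=\frac{2^kk\binom nk}{(k-1)!\,\omega_k\sqrt{2\pi}}\int_0^\infty e^{-kt^2/2}(2\Phi(t)-1)^{n-k}\,\mathbb P(|T|^2\chi_k^2+t^2\le2u)\,dt .$$

The crosspolytope with $d=2$ recovers the inversion in [1].

### Asymptotics

Fix $p\in[1,\infty]$ and put $\gamma=1/q-1/p$. For $\tau>0$ let
$$K_n=n^{1/p}B_p^n,\qquad C_n=C_{\tau\sqrt n}(K_n)=\{(z_0,z'):z_0\ge\tau n^{1/2-1/p}\|z'\|_p\}.$$

The asymptotics are expressed through a one-dimensional model. Given $\lambda>0$, split each real $z$ as $z=a+b$:

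- For $1<p<\infty$, require $ab\ge0$ and $|b|=\lambda^p|a|^{p-1}$.
- For $p=1$, let $b$ be the point of $[-\lambda,\lambda]$ nearest to $z$.
- For $p=\infty$, let $a$ be the point of $[-1/\lambda,1/\lambda]$ nearest to $z$.

With primes denoting $d/dz$, put
$$m=(ab)',\qquad f=\frac{a^2}2+\frac{ab}q,\qquad g=\frac{b^2}2+\frac{ab}p .$$
For $\theta\in\mathbb R$ put $w=e^\theta$, $\beta=w^{-2}$ and $W=\beta f+g$. Let $\nu$ be the probability measure with density $e^{-W}/(Z\sqrt{2\pi})$, where $Z$ is the normalising constant. With expectations under $\nu$, define
$$Q=\mathbb E[ab],\quad A=\mathbb E[am],\quad B=\mathbb E[bm],\quad J=A+B-(1-\beta)\gamma\operatorname{Var}(ab).$$
Finally, choose $\lambda=\lambda(\theta,\tau)$ so that
$$\lambda^2Q^\gamma=\beta\tau^2,\tag{1}$$
and set
$$\Psi(\theta,\tau)=\log Z-\tfrac12(1-\beta)\gamma Q .$$

**Theorem 4.** Equation (1) has a unique solution. The function $\Psi$ is smooth, $J>0$, $\Psi_{\theta\theta}>0$, and $\Psi_\theta(\cdot,\tau)$ maps $\mathbb R$ onto $(0,1)$. If $\theta$ solves $\Psi_\theta=k/n$, then
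$$v_k(C_n)=(1+o(1))\sqrt{\frac{A+w^2B}{2\pi n\,J\,\Psi_{\theta\theta}}}\;e^{n\Psi-k\theta}$$
as $n\to\infty$, uniformly for $(k/n,\tau)$ in compact subsets of $(0,1)\times(0,\infty)$.

**Theorem 5.** Let $n\to\infty$ with $\kappa=d/n$ in a compact subset of $(0,1)$.

**(a) Critical window.** Take $\beta=1$, so that $\nu$ is standard normal, and take the unique $\lambda$ with $\mathbb Ea'=\kappa$. Put
$$\tau_*=\lambda Q^{\gamma/2},\qquad\varsigma^2=\frac{2\kappa\operatorname{Var}f-(\mathbb Ea^2)^2}{2\kappa Q^2}.$$
Then $\varsigma^2>0$. For fixed $t\in\mathbb R$ and $|x|=n\tau_*\sqrt\kappa\,e^{\varsigma t/\sqrt n}$,
$$\mathbb P(x\notin GK_n)\to\Phi(t).$$

**(b) Large deviations.** For $\tau\ne\tau_*$, let $\theta$ solve $\Psi_\theta(\theta,\tau)=\kappa$. Put $y=\kappa-(1-\beta)Q$ and $\Delta=2y+\tau\,dy/d\tau$, the derivative being taken at fixed $\kappa$. Then $y,\Delta>0$. Let $\varphi_d$ be the density of $\chi_d^2$. For $|x|=n\tau\sqrt y$,
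$$\frac{(1+o(1))\,v_d(C_n)}{|\sinh\theta|\,\varphi_d(ny)\sqrt{2\pi n\Delta}}=\begin{cases}\mathbb P(x\notin GK_n),&\tau<\tau_*,\\ \mathbb P(x\in GK_n),&\tau>\tau_*,\end{cases}$$
locally uniformly on $\{(\kappa,\tau):\tau\ne\tau_*\}$. The function $\tau\sqrt y$ increases strictly from $0$ and equals $\tau_*\sqrt\kappa$ at $\tau_*$.

Thus (b) covers all positive values of $|x|/n$ below the threshold and an interval above it. I make no claim for points farther out. The first-order location of the threshold also follows from concentration of conic intrinsic volumes [13]. The new content is the profile and the sharp tails.

## 3. Tools

Write $\Pi$ and $\Pi^\circ$ for the projections onto a closed convex cone $C\subset\mathbb R^{n+1}$ and onto its polar. By Moreau's theorem, $z=\Pi z+\Pi^\circ z$ is the unique decomposition of $z$ into orthogonal vectors from $C$ and $C^\circ$. The map $\Pi$ is $1$-Lipschitz and is the gradient of the convex function $|\Pi z|^2/2$.

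**(T1)** The $v_k$ are continuous in $C$, and [13]
$$P_C(w):=\sum_kv_k(C)w^k=(2\pi)^{-(n+1)/2}\int e^{-U(z)}dz,\qquad U=\tfrac12\big(w^{-2}|\Pi z|^2+|\Pi^\circ z|^2\big).$$

**(T2)** Let $X$ be standard Gaussian in $\mathbb R^d$ and independent of $G$. For $C=C_\sigma(K)$,
$$\mathbb P(\sigma X\notin GK)=2(v_{d-1}+v_{d-3}+\cdots),\qquad\mathbb P(\sigma X\in GK)=2(v_{d+1}+v_{d+3}+\cdots).$$
As in [1], this is the conic Crofton formula applied to the kernel of the matrix $(-X\mid G)$.

**(T3)** Support measures are weakly continuous in $K$. For a polytope, $\omega_l\Lambda_{k-1}(K,\cdot)$ is the sum, over the $(k-1)$-faces $F$, of the product Hausdorff measures on $F\times(N_F\cap S^{n-1})$. Here $N_F$ is the normal cone [12, §4.2].

**(T4)** The sequence $(v_k(C))$ is log-concave (Fu and Wang [14]). If log-concave laws on $\mathbb Z$ without internal zeros satisfy a central limit theorem with scale tending to infinity, they satisfy the corresponding uniform local limit theorem (Bender [15]). These two facts were combined in [9].

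**(T5)** Let $\mu\propto e^{-U}$ with $U-\rho|z|^2/2$ convex, $\rho>0$. The Talagrand and logarithmic Sobolev inequalities state that
$$\frac\rho2\,d_2(\mu',\mu)^2\le\operatorname{Ent}(\mu'|\mu)\le\frac1{2\rho}\,\mathbb E_{\mu'}\Big|\nabla\log\frac{d\mu'}{d\mu}\Big|^2,$$
where $d_2$ is the quadratic Wasserstein distance. In dimension one, the Brascamp–Lieb inequality states that $\operatorname{Var}_\mu h\le\mathbb E_\mu[(h')^2/U'']$. See [16] for all three.

## 4. Proofs of Theorems 1 and 3

**Proof of Theorem 1.** By continuity we may assume that $K$ is a polytope. Let $F$ be a $(k-1)$-face, let $x_F$ be the point of $\operatorname{aff}F$ nearest to $0$, and put $\delta=|x_F|>0$.

Radial projection shows that the face $\operatorname{pos}(\{\sigma\}\times F)$ has solid angle
$$\frac{\sqrt{\sigma^2+\delta^2}}{\omega_k}\int_F(\sigma^2+|x|^2)^{-k/2}dx .$$
Its normal cone is the image of $N_F$ under $e\mapsto(-\langle x_F,e\rangle/\sigma,\,e)$. Since $x_F\in\operatorname{lin}N_F$, this map has Jacobian $\sqrt{1+\delta^2/\sigma^2}$ on $\operatorname{lin}N_F$. So the normal cone has solid angle
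$$\frac{\sqrt{1+\delta^2/\sigma^2}}{\omega_l}\int_{N_F\cap S^{n-1}}\Big(1+\frac{\langle x_F,e\rangle^2}{\sigma^2}\Big)^{-l/2}de .$$
Let $\alpha_F$ be the product of the two angles, so that $v_k=\sum_F\alpha_F$. We have $\langle x,e\rangle=\langle x_F,e\rangle$ on $F\times N_F$, so (T3) gives
$$I_k(K,\sigma)=\sum_F\frac{\sigma^2}{\sigma^2+\delta^2}\,\alpha_F .\tag{2}$$

The polar of $C_\sigma(K)$ is the mirror image of $C_{1/\sigma}(K^\circ)$. The conjugate face $F^*$ of $K^\circ$ has dimension $l-1$, and it has the same angle product because polarity exchanges the two angles. Its affine hull is $\{y\in\operatorname{lin}N_F:\langle y,x_F\rangle=1\}$, which is at distance $1/\delta$ from $0$. Applying (2) to $K^\circ$ gives
$$I_l(K^\circ,1/\sigma)=\sum_F\frac{\delta^2}{\sigma^2+\delta^2}\,\alpha_F .$$
Adding this to (2) proves the theorem. ∎

**Proof of Theorem 3.** Let hats denote Laplace transforms at $c=\sigma^{-2}$. Conditioning on $|X|$, as in [1], gives $\widehat N_d=c^{-d/2}\mathbb P(\sigma X\notin GK)$. By (T2), with $k=d-1$,
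$$\widehat N_d-c^{-1}\widehat N_{d-2}=2c^{-(k+1)/2}v_k .$$
The transform of $\partial_uH_k(u;r,s)$ is $(1+cr^2)^{-k/2}(1+cs^2)^{-l/2}$, and that of $H_k$ has an extra factor $c^{-1}$. Hence the two terms of $E_k$ have transforms
$$c^{-(k+1)/2}I_k(K,\sigma)\qquad\text{and}\qquad c^{-(k+1)/2}I_l(K^\circ,1/\sigma).$$
Theorem 1 and uniqueness of Laplace transforms give the recursion for almost every $u$. Its right side is continuous and $u^{1-d/2}N_d(u)$ is monotone, so it holds for all $u>0$.

If all $(k-1)$-faces have the same $\delta$, then (2) gives $v_k=(1+c\delta^2)I_k(K,\sigma)$, so $E_k=L_k+\delta^2L_k'$. To evaluate $L_k$, use (T3) and note that $\chi_le$ is standard Gaussian in $\operatorname{lin}N_F$ when $e$ is a uniform unit vector there.

The cube has $2^l\binom n{k-1}$ faces congruent to $[-1,1]^{k-1}\times\{1\}^l$. This face has $\delta^2=l$ and normal cone $\{0\}\times\mathbb R_+^l$.

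The crosspolytope has $2^k\binom nk$ faces congruent to $\operatorname{conv}(e_1,\dots,e_k)$. This face has volume $\sqrt k/(k-1)!$ and $\delta^2=1/k$. Its normal cone is $\{(t,\dots,t,y_{k+1},\dots,y_n):t\ge0,\ |y_j|\le t\}$. On the span of this cone, the coordinate $t$ of a standard Gaussian vector has variance $1/k$.

These data give the two stated formulas. ∎

## 5. Proof of Theorem 2

In (T1), the regions $C$ and $C^\circ$ contribute $v_{n+1}w^{n+1}$ and $v_0$. On the complement we may restrict to $z_1,\dots,z_n>0$ and multiply by $2^n$.

By Moreau's theorem and the equality case of Hölder's inequality, these points are parametrised bijectively by
$$z=(a_0,a_1,\dots,a_n)+(-b_0,b_1,\dots,b_n),\qquad a_j=sr_ju_j^{1/p},\quad b_j=tu_j^{1/q}/r_j .$$
Here $s,t>0$, $u_0=1$, and $u_1,\dots,u_n$ are positive with sum $1$. The two summands are $\Pi z$ and $\Pi^\circ z$.

Let dots denote $\partial/\partial u_j$. The Jacobian is the absolute determinant of the map
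$$(s,t,u_1,\dots,u_n)\mapsto\Big(z_0,\sum_{i\ge1}u_i,z_1,\dots,z_n\Big).$$
Taking the Schur complement of the diagonal block $(\dot a_j+\dot b_j)$ shows that it equals
$$\sum_{i=1}^n\frac{a_0b_i+b_0a_i}{st}\prod_{j\ne0,i}(\dot a_j+\dot b_j).$$

Substitute $s\to ws$ and put $\varepsilon_j=\sqrt{2/\pi}\,e^{-(a_j^2+b_j^2)/2}$. The integral over the simplex is a convolution of functions on $(0,\infty)$, evaluated at $1$:
$$\sum_{k=1}^nv_kw^{k-1}=\frac12\iint\varepsilon_0\sum_{i=1}^n\Big[\frac{a_0b_i+b_0a_i}{st}\,\varepsilon_i\ *\mathop{\ast}_{j\ne0,i}(w\dot a_j+\dot b_j)\varepsilon_j\Big](1)\,ds\,dt .\tag{3}$$

We next justify Fourier inversion and Fubini's theorem. Each function $(w\dot a_j+\dot b_j)\varepsilon_j$ has integral at most $w+1$. The first factor is a fixed linear combination of $u^\alpha\varepsilon_i(u)\mathbf 1_{u>0}$ with $\alpha\in\{1/p,1/q\}$.

Rescale $u$ by $L=\min(s^{-p},t^{-q})\le(st)^{-1}$. Each of these two functions becomes $L^\alpha$ times a function bounded in $W^{1,r}(\mathbb R)$, uniformly in $s,t$, for any fixed $r\in(1,2]$ with $r(1-\alpha)<1$. The $L^1$ norm of the Fourier transform is invariant under this rescaling. By the Hausdorff–Young and Hölder inequalities it is therefore $O((st)^{-\alpha})$. This bound is integrable against $\varepsilon_0\,ds\,dt$.

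Fourier inversion now shows that the bracket in (3), evaluated at $1$, equals
$$\frac1{\pi st}\operatorname{Re}\int_0^\infty e^{-\mathrm i\zeta}\,\frac{a_0\mathcal N_i+b_0\mathcal M_i}{\zeta}\prod_{j\ne0,i}(w\mathcal A_j+\mathcal B_j)\,d\zeta ,$$
where in the subscripted functions $(s,t)$ is replaced by $(S,T)=(s\zeta^{-1/p},t\zeta^{-1/q})$.

Change variables to $(S,T)$, which preserves $ds\,dt/(st)$. Then $a_0=r_0S\zeta^{1/p}$ and $b_0=T\zeta^{1/q}/r_0$, so
$$\int_0^\infty e^{-\mathrm i\zeta}\varepsilon_0\frac{a_0}\zeta\,d\zeta=p\overline{\mathcal A_0},\qquad\int_0^\infty e^{-\mathrm i\zeta}\varepsilon_0\frac{b_0}\zeta\,d\zeta=q\overline{\mathcal B_0}.$$
This proves the formula. ∎

## 6. Proof of Theorem 4

We compare the measure $e^{-U}$ in (T1) with a product measure and show that their relative entropy stays bounded. A local expansion then gives the exact prefactor.

### 6.1 The one-dimensional model

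Put $\ell=\log\lambda$. The functions $a,b$ are odd, nondecreasing and $1$-Lipschitz. With the convention $0^0=1$,
$$|a|\le(ab)^{1/p}/\lambda,\qquad|b|\le\lambda(ab)^{1/q},\tag{4}$$
with equality whenever the exponent is nonzero. Differentiating the definitions gives, almost everywhere,
$$ba'=m/p,\qquad ab'=m/q,\qquad\partial_\ell b=-\partial_\ell a=m,\qquad|m|\le|z| .$$
Consequently $f'=a$, $g'=b$ and $am/p+bm/q=ab$. Moreover
$$\partial_\ell(ab)=(a-b)m,\qquad\partial_\ell g=-\partial_\ell f=ab,\qquad\partial_\ell W=(1-\beta)ab,\qquad Q=A/p+B/q .\tag{5}$$
Also $W''=\beta a'+b'$ lies between $\min(1,\beta)$ and $\max(1,\beta)$.

The constant $Z$ and the moments in the statements are smooth in $(\lambda,\beta)$. For $1<p<\infty$, use $a$ as the integration variable. For $p=1,\infty$, they are piecewise Gaussian integrals.

For $z>0$ we have $zW''\ge\beta ba'+ab'=(\beta/p+1/q)m$. The Brascamp–Lieb inequality therefore gives
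$$(\beta/p+1/q)\operatorname{Var}(ab)\le\mathbb E[zm]=A+B,$$
and hence $J\ge(1/p+\beta/q)\operatorname{Var}(ab)>0$.

By (5), $\partial_\ell Q=A-B-(1-\beta)\operatorname{Var}(ab)$, so
$$\partial_\ell\log(\lambda^2Q^\gamma)=J/Q>0 .$$
Put
$$s=Q^{1/p}/\lambda=\|a\|_{L^p(\nu)},\qquad t=\lambda Q^{1/q}=\|b\|_{L^q(\nu)} .$$
The left side of (1) is $t/s$. The density of $\nu$ has Gaussian upper and lower bounds independent of $\lambda$. Also $b\to0$ as $\lambda\to0$, and $a\to0$ as $\lambda\to\infty$. So $t/s$ increases from $0$ to $\infty$, and (1) has a unique solution, which is smooth. At this solution,
$$\beta\tau^2s^2=Q,\qquad t^2/\tau^2=\beta Q .\tag{6}$$

By (5) and (1),
$$d\log Z=-\mathbb Ef\,d\beta-(1-\beta)Q\,d\ell,\qquad Q\,d\ell+\frac\gamma2\,dQ=Q\Big(\frac{d\beta}{2\beta}+\frac{d\tau}\tau\Big).\tag{7}$$
It follows that
$$-\Psi_\beta=\mathbb Ef-\frac{\gamma Q}2+\frac{(1-\beta)Q}{2\beta},\qquad\Psi_\theta=\beta\,\mathbb Ea^2+Q,\qquad\tau\Psi_\tau=-(1-\beta)Q .\tag{8}$$

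### 6.2 The generating function

**Proposition 6.** Locally uniformly in $(\theta,\tau)$,
$$P_{C_n}(w)=(1+o(1))\sqrt{(A+w^2B)/J}\;e^{n\Psi}.$$

**Proof.** It suffices to let $(\theta,\tau)$ run through a convergent sequence. We suppress its dependence on $n$.

Given $z'=(z_1,\dots,z_n)$ and $\eta\in\mathbb R$, split $z_i=a_i+b_i$ with parameter $\hat\lambda=\lambda e^{\eta/\sqrt n}$. Put
$$\hat Q(\eta)=\frac1n\sum_ia_ib_i,\quad\hat s=\hat Q^{1/p}/\hat\lambda,\quad\hat t=\hat\lambda\hat Q^{1/q},\quad\hat z(\eta)=\sqrt n(\tau\hat s-\hat t/\tau).$$
Then
$$(\hat z(\eta),z')=(\sqrt n\,\tau\hat s,a_1,\dots,a_n)+(-\sqrt n\,\hat t/\tau,b_1,\dots,b_n).\tag{9}$$
By (4), the summands lie in $C_n$ and $C_n^\circ$. They are orthogonal because $\hat s\hat t=\hat Q$. So (9) is the Moreau decomposition.

Let $z_*=\sqrt n(\tau s-t/\tau)$. Consider the probability measures $\mu_n\propto e^{-U}$ and $\nu_n=N(z_*,1)\otimes\nu^{\otimes n}$, and define
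$$D(z)=U(z)-\sum_{i=1}^nW(z_i)-\tfrac12(z_0-z_*)^2-\tfrac n2(1-\beta)\gamma Q .$$
By (T1),
$$P_{C_n}(w)=c_ne^{n\Psi},\qquad c_n=\mathbb E_{\nu_n}e^{-D},\qquad\frac{d\mu_n}{d\nu_n}=\frac{e^{-D}}{c_n}.$$

*Step 1: bounded entropy.* Take $\eta=0$ in (9). Since $\nabla U=\beta\Pi+\Pi^\circ$,
$$\nabla U(\hat z(0),z')=\big(\sqrt n(\beta\tau\hat s-\hat t/\tau),\,W'(z_1),\dots,W'(z_n)\big).$$
The map $\nabla U$ is Lipschitz uniformly in $n$, and $\beta\tau s=t/\tau$. Also $|x^r-1|\le|x-1|$ for $x\ge0$ and $0\le r\le1$. Therefore
$$|\nabla D(z)|\le\text{const}\cdot\big(|z_0-z_*|+|S_n|\big),\qquad S_n=\sqrt n(\hat Q(0)-Q).$$
Hence $\mathbb E_{\nu_n}|\nabla D|^2=O(1)$.

Both measures satisfy (T5) with $\rho=\min(1,\beta)$. Applying (T5) to $\mu_n$ gives
$$d_2(\mu_n,\nu_n)=O(1).\tag{10}$$
Since $\nabla D$ is Lipschitz uniformly in $n$, (10) implies $\mathbb E_{\mu_n}|\nabla D|^2=O(1)$. Applying (T5) to $\nu_n$ now gives $\operatorname{Ent}(\mu_n|\nu_n)=O(1)$. Thus the variables $e^{-D}/c_n$ are uniformly integrable under $\nu_n$.

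*Step 2: the limit law of $D$ under $\nu_n$.* The variable $S_n$ converges in law to $S\sim N(0,\operatorname{Var}(ab))$. It is independent of the standard normal variable $z_0-z_*$. All error terms below are uniform for bounded $\eta$.

The function $\partial_\ell(ab)=(a-b)m$ is bounded by $z^2$ in absolute value, and at each $\lambda$ it is continuous in $\lambda$ for almost every $z$. Integrating it in $\ell$ and using the law of large numbers in $L^1$ gives
$$\sqrt n(\hat Q(\eta)-Q)=S_n+(A-B)\eta+o_P(1).\tag{11}$$
Put $x_1=\sqrt n\log(\hat s/s)$ and $x_2=\sqrt n\log(\hat t/t)$. Then $x_2/p-x_1/q=\eta$ exactly. By (5), (6) and (11),
$$x_1=\frac{S_n/p-B\eta}Q+o_P(1),\qquad x_2=\frac{S_n/q+A\eta}Q+o_P(1),\tag{12}$$
$$\hat z(\eta)-z_*=\sqrt{Q/\beta}\,(x_1-\beta x_2)+o_P(1).$$
So $\hat z(\eta)-z_*$ is asymptotically linear in $(\eta,S_n)$, with slope $-(\beta A+B)/\sqrt{\beta Q}\ne0$ in $\eta$.

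By the intermediate value theorem, with probability tending to one the equation $\hat z(\eta)=z_0$ has a solution $\eta=O_P(1)$. Up to $o_P(1)$, this solution is a linear function of $(z_0-z_*,S_n)$.

At this $\eta$, equations (9), (5) and (6) give the exact identity
$$U-\sum_iW(z_i)=(1-\beta)\sqrt n\int_0^\eta\hat Q+nQ\Big[\tfrac12e^{2x_1/\sqrt n}+\tfrac\beta2e^{2x_2/\sqrt n}-\big(\tfrac1p+\tfrac\beta q\big)e^{(x_1+x_2)/\sqrt n}\Big].$$
Expand the right side. The term of order $n$ is $n(1-\beta)\gamma Q/2$. The term of order $\sqrt n$ is $\sqrt n(1-\beta)Q(\eta+x_1/q-x_2/p)=0$. By (11), what remains is
$$(1-\beta)\Big(\eta S_n+\frac{A-B}2\eta^2\Big)+Q\Big(x_1^2+\beta x_2^2-\tfrac12\big(\tfrac1p+\tfrac\beta q\big)(x_1+x_2)^2\Big)+o_P(1).$$
Insert (12), use $Q=A/p+B/q$, and complete the square. This gives
$$D+\tfrac12(z_0-z_*)^2=M(\eta,S_n)+o_P(1),$$
where
$$M(\eta,S)=\frac{(\beta A+B)(A+B)}{2Q}\Big(\eta+\frac{\gamma S}{A+B}\Big)^2-\frac{(1-\beta)\gamma}{2(A+B)}S^2 .$$
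Hence $D$ converges in law to a variable $D_\infty$. Changing variables from $z_0-z_*$ to $\eta$, and using $J>0$, we get
$$\mathbb Ee^{-D_\infty}=\frac{\beta A+B}{\sqrt{2\pi\beta Q}}\;\mathbb E\int e^{-M(\eta,S)}d\eta=\sqrt{\frac{\beta A+B}{\beta(A+B)}}\sqrt{\frac{A+B}J}=\sqrt{\frac{A+w^2B}J}.$$

*Step 3: convergence of $c_n$.* By Fatou's lemma, every limit point $c$ of $(c_n)$ lies in $(0,\infty]$. Along a corresponding subsequence, $e^{-D}/c_n\to e^{-D_\infty}/c$ in law. These variables have mean one and are uniformly integrable, so $c=\mathbb Ee^{-D_\infty}$. ∎

### 6.3 Strict convexity and the coefficients

We need a tilted version of the variance lower bounds in [8, 9]. For any closed convex cone $C$ and $\mu\propto e^{-U}$,
$$\partial_\theta^2\log P_C(e^\theta)\ge\frac{\beta^2\big(\mathbb E_\mu(\Pi z)_0\big)^2}{\max(1,\beta)} .\tag{13}$$

By continuity it suffices to prove this for polyhedral $C$. Let $V$ be the dimension of the face containing $\Pi z$ in its relative interior. The left side of (13) is $\operatorname{Var}_\mu V$.

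Given the face, $\beta|\Pi z|^2$ has law $\chi_V^2$ and is independent of the direction of $\Pi z$ and of $\Pi^\circ z$. We have $\partial_0U=\beta(\Pi z)_0+(\Pi^\circ z)_0$ and $\mathbb E\chi_j^3=(j+1)\mathbb E\chi_j$. Therefore
$$\mathbb E_\mu\big[\beta|\Pi z|^2\,\partial_0U\big]=\mathbb E_\mu[V\partial_0U]+\beta\,\mathbb E_\mu(\Pi z)_0 .$$
Integration by parts shows that the left side equals $2\beta\,\mathbb E_\mu(\Pi z)_0$. It also gives $\mathbb E_\mu\partial_0U=0$ and $\mathbb E_\mu(\partial_0U)^2=\mathbb E_\mu\partial_0^2U\le\max(1,\beta)$. The Cauchy–Schwarz inequality now proves (13).

By (9) and (10), $\mathbb E_{\mu_n}(\Pi z)_0=\sqrt n\,\tau s+O(1)$. So on each compact $\theta$-interval, the second derivative of $n^{-1}\log P_{C_n}(e^\theta)$ is bounded below by a positive constant for large $n$. Passing to the limit gives $\Psi_{\theta\theta}>0$.

Since $P_{C_n}$ has nonnegative coefficients and degree $n+1$, we have $0\le\Psi_\theta\le1$. Moreover
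$$v_{n+1}\ge\mathbb P(\xi_0\ge\tau\sqrt n)\,\mathbb P(|\xi_1|\le1)^n\ge e^{-O(n)},$$
and likewise $v_0\ge e^{-O(n)}$. Hence $\Psi\ge\max(0,\theta)-\text{const}$, which forces $\Psi_\theta$ to have range $(0,1)$.

Finally, let $V$ have the law $v_je^{j\theta}/P_{C_n}(e^\theta)$. Proposition 6, applied at $\theta+u/\sqrt n$ for fixed $u$, gives convergence of moment generating functions. Along convergent parameter sequences we obtain
$$(V-n\Psi_\theta)/\sqrt n\Rightarrow N(0,\Psi_{\theta\theta}).\tag{14}$$
The law of $V$ is log-concave by (T4), and it has no internal zeros by Theorem 1. When $n\Psi_\theta=k$, the local limit theorem gives $\mathbb P(V=k)\sim(2\pi n\Psi_{\theta\theta})^{-1/2}$. Multiplying by $e^{-k\theta}P_{C_n}(e^\theta)$ proves Theorem 4. ∎

## 7. Proof of Theorem 5

We may assume that all parameters converge. Let $R=\max\{\rho:\rho e_1\in GK_n\}$. By rotation invariance,
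$$\mathbb P(x\notin GK_n)=\mathbb P(R<|x|),\qquad\mathbb P(\sigma X\notin GK_n)=\mathbb P(R<\sigma\chi_d).$$

**(a)** At $\beta=1$, equation (8) and Gaussian integration by parts give $\Psi_\theta=\mathbb E[za]=\mathbb Ea'$. This quantity has $\ell$-derivative $-\mathbb E[zm]<0$ and runs from $1$ to $0$. So $\lambda$ is uniquely determined, and $\Psi_\theta(0,\tau_*)=\kappa$.

At $\beta=1$ we also have $d\,\mathbb Ef=-\operatorname{Var}f\,d\beta-Q\,d\ell$. Differentiating (8) and using (7) gives $\Psi_{\beta\beta}=\operatorname{Var}f+Q$. Thus, at $\theta=0$,
$$\Psi_{\theta\theta}=4\operatorname{Var}f+4Q-2\Psi_\theta,\qquad\tau\Psi_{\theta\tau}=-2Q .\tag{15}$$

By (T2) and unimodality, $\mathbb P(R<\sigma\chi_d)=\sum_{k<d}v_k+O(\max_kv_k)$. Apply (14) with $\theta=0$ and $\tau=\tau_*e^{t/\sqrt n}$. By (15), this probability tends to $\Phi(2Qt/\sqrt{\Psi_{\theta\theta}})$. Equivalently,
$$\sqrt n\log\frac R{n\tau_*\sqrt\kappa}-\sqrt n\log\frac{\chi_d}{\sqrt d}\Rightarrow N\Big(0,\frac{\Psi_{\theta\theta}}{4Q^2}\Big).$$
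The two terms are independent, and the second converges in law to $N(0,1/(2\kappa))$. Dividing characteristic functions shows that the first converges to a centred normal law with variance
$$\frac{\Psi_{\theta\theta}}{4Q^2}-\frac1{2\kappa}=\varsigma^2 .$$
The last equality uses (15) and $\kappa=\mathbb Ea^2+Q$.

To prove $\varsigma^2>0$, put $h=za-a'$. Gaussian integration by parts gives
$$\mathbb Eh=0,\qquad\mathbb E[fh]=\mathbb Ea^2>0,\qquad\mathbb Eh^2=\mathbb Ea^2+\mathbb E(a')^2<2\kappa .$$
The Cauchy–Schwarz inequality yields $2\kappa\operatorname{Var}f>(\mathbb Ea^2)^2$.

**(b)** By (15), $\theta$ has the sign of $\tau-\tau_*$. By (8),
$$0<y=\beta\,\mathbb E[za]\le\mathbb E[zW']=1 .$$
Let $h(\rho)=\mathbb P(R<\rho)$ if $\theta<0$, and $h(\rho)=\mathbb P(R\ge\rho)$ if $\theta>0$. Put $T_n(\tau)=\mathbb E\,h(\tau\sqrt n\,\chi_d)$.

The local limit theorem gives $v_{d+j}/v_d\to e^{-j\theta}$ for each fixed $j$. Log-concavity gives the geometric bounds $v_{d\pm j}/v_d\le(v_{d\pm1}/v_d)^j$ for $j\ge1$. So (T2) implies, locally uniformly,
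$$T_n(\tau)\sim v_d(C_n)/|\sinh\theta| .\tag{16}$$

Let $Y$ have density $h(\tau\sqrt{nu})\varphi_d(u)/T_n(\tau)$. Rescaling $u$, and then using (16) and Theorem 4, we obtain for $c\to1$
$$\mathbb Ee^{-(c-1)Y/2}=c^{-d/2}\,\frac{T_n(\tau/\sqrt c)}{T_n(\tau)}=e^{nL(c)+o(1)} .$$
Here
$$L(c)=-\frac\kappa2\log c+\iota(\tau/\sqrt c)-\iota(\tau),\qquad\iota(\tau)=\min_\theta\big(\Psi(\theta,\tau)-\kappa\theta\big).$$
By (8), $\tau\iota'(\tau)=y-\kappa$. Hence $L'(1)=-y/2$ and $L''(1)=\Delta/4$. Taking $c=1-2t/\sqrt n$ shows that $\Delta\ge0$ and
$$(Y-ny)/\sqrt n\Rightarrow N(0,\Delta).\tag{17}$$

It remains to upgrade (17) to convergence of densities. Let $H$ be the common kernel of the last $d-1$ rows of $G$. It has dimension $j=n-d+1$ almost surely, and $R$ is the support function of $K_n\cap H$ evaluated at the first row. Therefore $R$ has the law of $\chi_jR'$, with $R'>0$ independent of $\chi_j$. Consequently
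$$h(\rho)=\text{const}\cdot\rho^j\,\mathbb E\int_Ir^{j-1}e^{-r^2\rho^2/2}dr,$$
where $I=(0,1/R')$ or $I=(1/R',\infty)$. So the density of $Y$ is $u^{(n-1)/2}$ times a Laplace transform of a positive measure, and the latter factor is log-convex.

Let $\pi_n$ be the density of $(Y-ny)/\sqrt n$. It follows that there is a constant $c_0$ such that $e^{c_0x^2}\pi_n(x)$ is convex on any given compact interval for large $n$. Nonnegative convex functions with locally bounded integrals are locally uniformly bounded and equicontinuous. So (17) forces $\Delta>0$ and $\pi_n(0)\to(2\pi\Delta)^{-1/2}$. In other words,
$$h(n\tau\sqrt y)\sim\frac{T_n(\tau)}{\varphi_d(ny)\sqrt{2\pi n\Delta}} .$$
Together with (16), this is the stated formula.

Finally, $d(\tau^2y)/d\tau=\tau\Delta>0$ for $\tau\ne\tau_*$. Since $y\le1$ and $y(\tau_*)=\kappa$, the last assertion follows. ∎
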